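\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[The exact error of computing spectra from local patches]{The exact error of computing spectra of infinite-volume operators from local patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lower norm of a finite-range operator on a discrete subset of $\R^n$ can be approximated by the smallest singular values of its local patches of scale $L$. We determine the worst-case error of this approximation exactly, in every dimension and whenever $L$ is a rational multiple of the range. As a corollary, the best constant in the $C/L$ bound of Hege, Moscolari and Teufel is $\frac\pi2\sqrt n$ times the range times the norm of the hopping, and inside spectral gaps the error is of order $L^{-2}$. We also show that, for large $L$, no method that encloses the spectrum using the same patches can gain more than a factor $\sqrt2$. This factor tends to $1$ as the dimension grows.
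\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The eigenvalues of a finite matrix can be enclosed as accurately as one wishes. For an operator on an infinite lattice or a quasicrystal, a computation sees only finite pieces, and one needs to know how much is lost in this way. Square finite sections suffer from spectral pollution. Periodic approximants come with good error bounds \cite{BBC}, but they do not always exist. Rectangular, or \emph{uneven}, sections \cite{Hansen,CRH} avoid both difficulties. In this paper we compute their worst-case error.

Let $H$ be a bounded operator of finite range $m$ on a uniformly discrete set $\Gamma\subset\R^n$, and let $B_L(x)$ be the open cube with centre $x$ and side $2L$. We compare the \emph{lower norm} with its local version:
\[
\nu_H(\lambda):=\inf_{\norm\psi=1}\norm{(H-\lambda)\psi},\qquad
\varepsilon_{L,\lambda}:=\inf_{x\in\R^n}\ \inf_{\substack{\norm\psi=1\\ \operatorname{supp}\psi\subset B_L(x)}}\norm{(H-\lambda)\psi}.
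\]
For normal $H$, the first quantity is the distance from $\lambda$ to $\Spec(H)$. In the second, the inner infimum is the smallest singular value of the uneven section with columns in $B_L(x)$ and rows in $B_{L+m}(x)$.

Clearly $\nu_H(\lambda)\le\varepsilon_{L,\lambda}$. The main estimate of Hege, Moscolari and Teufel \cite[Theorem~1.1]{HMT} is a converse of the form
\begin{equation}\label{eqHMT}
\nu_H(\lambda)\ge\varepsilon_{L,\lambda}-C/L .
\end{equation}
They use it to show that spectra of operators of finite local complexity are computable with error control. Their constant is $C=mM(36m/q)^{n/2}$, where $M$ bounds the matrix elements and $q$ is the minimal distance in $\Gamma$. (Appendix~\ref{appHMT} explains why we state \eqref{eqHMT} for $\nu_H$, and why this constant has to be enlarged when $m/q$ is large.)

Localization of the lower norm on $\Z^n$ already appears in \cite{LSeidel}. For tridiagonal operators on $\Z$ and windows of $N$ sites, Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} bound the error by $2\sin\frac{\pi}{2N+2}$ times the sum of the supremum norms of the two off-diagonals, and they show that this is sharp. Chandler-Wilde, Lindner and Seifert \cite{CLS} extend the method to countable Abelian groups. Their error term is built from the norms of the individual diagonals and a Dirichlet eigenvalue of the window. Wittig \cite{Wittig} proves \eqref{eqHMT} on groups with a doubling measure. Unbounded operators and periodised sections are treated in \cite{BLW} and \cite{LSeifert}. To our knowledge, the optimal constant was not known in any dimension $n\ge2$, and the optimal bound at points with $\nu_H(\lambda)>0$ was not known even for $n=1$.

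Our bounds involve neither $M$ nor $q$. They depend only on the \emph{hopping norm} $J\le\norm H$, which is the distance from $H$ to the on-site operators, or on its directional versions $J_1,\dots,J_n\le J$ (Definition~\ref{defJ}).

\begin{theorem}\label{thmMain}
Let $H$ have finite range $m$, let $\lambda\in\C$ and $L\ge m/2$, and put
\[
N:=\Big\lfloor\frac{2L}m\Big\rfloor,\qquad \theta:=\frac\pi{N+1},\qquad \kappa:=1-\cos^{2n}\frac\theta2 .
\]
Then, with $\nu=\nu_H(\lambda)$,
\begin{align}
\varepsilon_{L,\lambda}^2&\le\nu^2+4\kappa J(J+\nu),\label{eqA}\\
\varepsilon_{L,\lambda}^2&\le\Big(\nu+(1-\cos\theta)\sum_{j=1}^nJ_j\Big)^2+\sin^2\theta\sum_{j=1}^nJ_j^2 .\label{eqB}
\end{align}
\end{theorem}

Both inequalities are attained for all values of the parameters.

\begin{theorem}\label{thmSharp}
Let $2L/m$ be a positive integer. For every $n$, every $\nu\ge0$ and every $J>0$ there is a self-adjoint, translation-invariant operator $H$ of range $m$ on $m\Z^n$, with finitely many components per site, which has hopping norm $J$, satisfies $\nu_H(0)=\nu$, and gives equality in \eqref{eqA} at $\lambda=0$. The same holds for \eqref{eqB} and arbitrary $J_1,\dots,J_n>0$.
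\end{theorem}

For every other rational value of $2L/m$, the optimal bound in terms of $J$ again has the form \eqref{eqA}. The number $\cos^2(\theta/2)$ is then replaced by the solution of a finite extremal problem for Toeplitz matrices (Theorem~\ref{thmRational}). In the form \eqref{eqHMT}, our result reads as follows.

\begin{corollary}\label{corC}
For all $L\ge m/2$, inequality \eqref{eqHMT} holds with
\begin{equation}\label{eqC}
C=\frac\pi2\sqrt n\;mJ .
\end{equation}
The factor $\frac\pi2\sqrt n$ cannot be lowered in any dimension, even for periodic self-adjoint operators with scalar matrix elements. If $\nu=\nu_H(\lambda)>0$, then moreover
\begin{equation}\label{eqQuad}
0\le\varepsilon_{L,\lambda}-\nu\le\frac{\pi^2nm^2}{8L^2}\,J\Big(1+\frac J\nu\Big).
\end{equation}
\end{corollary}

These results concern one particular method, and one may ask whether the patches contain more information than their singular values reveal. It is known that the order $1/L$ cannot be improved in estimates that compare operators with the same patches; see \cite{Beckus} and the references there. Theorem~\ref{thmAll} shows that the constant \eqref{eqC} is also nearly optimal among \emph{all} methods that enclose the spectrum. As $L\to\infty$, no such method does better than $c_nC/L$, where $c_n\ge1/\sqrt2$ and $c_n\to1$ as $n\to\infty$. We do not determine the best constant over all methods in a fixed dimension, nor the exact form of \eqref{eqA} for irrational $2L/m$.

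As in \cite{CCL,HMT}, we average over translates of a cut-off function, and the sine cut-off is that of \cite{CCL}. A bound on squares with error $O(L^{-2})$ is what the IMS localization formula \cite{CFKS} suggests. To reach the exact constant we do not estimate commutators. We write the average as an integral over gauge transformations, and then complete the integrand to a polynomial of constant norm, one variable at a time. Such a completion by the Fej\'er--Riesz theorem is a classical device, familiar for instance from quantum signal processing \cite{LYC}. Our proofs use the Hilbert space structure, whereas \cite{CCL} also covers Banach spaces.

\section{Definitions and the enclosure problem}

Throughout, $d$ is the maximum distance on $\R^n$, the set $\Gamma\subset\R^n$ is nonempty and uniformly discrete, and $\cH=\ell^2(\Gamma;X)$ for a finite-dimensional Hilbert space $X$. The setting of \cite{HMT} is $X=\C$. A bounded operator $H$ on $\cH$ has matrix elements $H_{xy}\colon X\to X$. It has \emph{range} $m>0$ if $H_{xy}=0$ whenever $d(x,y)>m$.

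\begin{definition}\label{defJ}
The \emph{hopping norm} of $H$ is $J:=\inf\norm{H-V}$, where $V$ runs over the bounded operators with $V_{xy}=0$ for $x\ne y$. We call such $V$ \emph{on-site}. The number $J_j$ is the same infimum over all bounded $V$ with $V_{xy}=0$ whenever $x_j\ne y_j$.
\end{definition}

These numbers need not be known exactly, since all our upper bounds are increasing in them.

\begin{definition}
The \emph{patch} of $H$ at $x\in\R^n$ and scale $L$ is the set $(\Gamma\cap B_L(x))-x$, together with the matrix elements of $H$ between the corresponding points. Let $\mathcal P_L(H)$ be the set of all patches at scale $L$. We say that $H$ has \emph{finite local complexity} if each $\mathcal P_L(H)$ is finite up to translations.
\end{definition}

\begin{definition}
Fix $n$, $m$ and $J$. Let $\Omega$ be the class of self-adjoint operators of finite local complexity with range $m$ and hopping norm at most $J$, for arbitrary $\Gamma$ and $X$. An \emph{enclosure method at scale $L$} assigns to each $H\in\Omega$ a compact set $\mathcal E(H)\supset\Spec(H)$ that depends only on $\mathcal P_L(H)$. With $d_{\mathrm H}$ the Hausdorff distance, the best possible error is
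\[
\Delta(L):=\inf_{\mathcal E}\ \sup_{H\in\Omega}\ d_{\mathrm H}(\mathcal E(H),\Spec(H)).
\]
\end{definition}

No restriction is placed on the computing power of an enclosure method.

\begin{theorem}\label{thmAll}
Let $r$ be the largest integer with $r(r+1)\le2n$, and put $c_n:=\sqrt{r/(r+1)}$. Let $L\ge3m/2$ and $K:=\lceil2L/m\rceil+1$. Then
\[
c_nJ\sqrt{1-\cos^{2n}(\pi/K)}\ \le\ \Delta(L)\ \le\ \frac{\pi\sqrt n\,mJ}{2(L-m)},
\]
and the upper bound is achieved by uneven sections. In particular, with $C$ as in \eqref{eqC},
\[
c_nC\le\liminf_{L\to\infty}L\Delta(L)\le\limsup_{L\to\infty}L\Delta(L)\le C .
\]
\end{theorem}

Here $c_1=c_2=\sqrt{1/2}$, $c_3=\sqrt{2/3}$ and $c_n=1-O(n^{-1/2})$.

We prove Theorem~\ref{thmMain} in Section~\ref{secBound}. Section~\ref{secSharp} contains the proofs of Theorem~\ref{thmSharp} and Corollary~\ref{corC} and treats rational ratios. Section~\ref{secCompute} gives the resulting enclosures of spectra and pseudospectra, and with them the upper bound in Theorem~\ref{thmAll}. The lower bound is proved in Section~\ref{secAll}.

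\subsection{Examples}

A discrete Schr\"odinger operator on $\Z^n$ with unit nearest-neighbour hopping has $J_j\le2$, whatever its bounded potential and magnetic field. By \eqref{eqB} and the triangle inequality in $\R^2$,
\[
\varepsilon_{L,\lambda}-\nu_H(\lambda)\le2\sqrt{n\sin^2\theta+n^2(1-\cos\theta)^2}\ \sim\ 2\sqrt n\,\theta\qquad(L\to\infty).
\]
Estimating the $2n$ off-diagonals separately, with the same cut-off, gives $4n\sin(\theta/2)\sim2n\theta$.

For a tridiagonal operator on $\Z$, inequality \eqref{eqA} implies that the error is at most $2J\sin(\theta/2)$. Since $J$ is at most the sum of the norms of the two off-diagonals, this contains the Hilbert space case of the bound from \cite{CCL} quoted above. When $\nu_H(\lambda)>0$ it improves the order of that bound from $N^{-1}$ to $N^{-2}$.

\section{Spectral gap bound}\label{secBound}

A trigonometric polynomial has \emph{degree} $b$ if its frequencies in each variable lie in $\{-b,\dots,b\}$. We use the Fej\'er--Riesz theorem \cite[\S53]{RN}: a nonnegative trigonometric polynomial of degree $b$ in one variable equals $|u(e^{it})|^2$ for an algebraic polynomial $u$ of degree at most $b$.

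\subsection{Averaging over windows}

Fix positive integers $a,b$ with $am/b\le2L$. Theorem~\ref{thmMain} only needs $a=N$ and $b=1$; the general case is used in Section~\ref{secRational}. For $y\in\Gamma$ put
\[
\beta(y):=(\lfloor by_1/m\rfloor,\dots,\lfloor by_n/m\rfloor)\in\Z^n .
\]
For $k\in\R^n$, let $E_k$ be the unitary operator of multiplication by $e^{ik\cdot\beta(y)}$. For a bounded operator $A$, write $A(k):=E_k^*AE_k$. If $d(x,y)\le m$, then $d(\beta(x),\beta(y))\le b$. Hence $H(k)$ is an operator-valued trigonometric polynomial of degree $b$.

To a unit vector $w\in\ell^2(\Z)$ supported in $\{1,\dots,a\}$ we associate the probability measure
\begin{equation}\label{eqMu}
\dd\mu(t):=|\hat w(t)|^2\frac{\dd t}{2\pi},\qquad \hat w(t):=\sum_lw(l)e^{-ilt},
\end{equation}
on the circle. We write $\mu^n$ for the product measure.

\begin{lemma}\label{lemAverage}
For every unit vector $\psi\in\cH$,
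\[
\varepsilon_{L,\lambda}^2\le\int\norm{(H(k)-\lambda)\psi}^2\dd\mu^n(k).
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\psi$ has finite support. For $z\in\Z^n$ let $f_z(y):=\prod_jw(\beta_j(y)-z_j)$. The support of $f_z$ is a finite subset of a half-open cube of side $am/b\le2L$, so it lies in some $B_L(x)$. Since $\sum_z|f_z(y)|^2=1$,
\[
\varepsilon_{L,\lambda}^2=\varepsilon_{L,\lambda}^2\sum_z\norm{f_z\psi}^2\le\sum_z\norm{(H-\lambda)f_z\psi}^2 .
\]
Furthermore,
\[
\sum_ze^{ik\cdot z}(H-\lambda)f_z\psi=\Big(\prod_j\hat w(k_j)\Big)(H-\lambda)E_k\psi .
\]
The claim follows from Parseval's identity, because $\norm{(H-\lambda)E_k\psi}=\norm{(H(k)-\lambda)\psi}$.
\end{proof}

\subsection{Completion to constant norm}

The integrand in Lemma~\ref{lemAverage} has degree $2b$. The next lemma allows us to compare it with a polynomial of degree $b$.

\begin{lemma}\label{lemComplete}
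Let $Q$ be an $\cH$-valued trigonometric polynomial of degree $b$ in one variable, with $\norm{Q(t)}\le R$ for all $t$. Then there is a scalar trigonometric polynomial $g$ of degree $b$, with $g(0)\ge0$, such that $\widetilde Q(t):=(Q(t),g(t))\in\cH\oplus\C$ has norm $R$ for all $t$.
\end{lemma}

\begin{proof}
The function $R^2-\norm{Q(t)}^2$ is a nonnegative trigonometric polynomial of degree $2b$. It therefore equals $|u(e^{it})|^2$ with $\deg u\le2b$. Take $g(t)=e^{-ibt}u(e^{it})$, multiplied by a constant phase.
\end{proof}

\begin{proposition}\label{propKey}
Suppose that, for some $p\in[0,1]$, the measure \eqref{eqMu} satisfies
\begin{equation}\label{eqAtom}
\int h\dd\mu\ge p\,h(0)
\end{equation}
for all nonnegative trigonometric polynomials $h$ of degree $b$. Then, with $\nu=\nu_H(\lambda)$,
\[
\varepsilon_{L,\lambda}^2\le\nu^2+4(1-p^n)J(J+\nu).
\]
\end{proposition}

\begin{proof}
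Fix an on-site operator $V$ and a unit vector $\psi$. Put
\[
R:=\norm{H-V},\quad s:=\norm{(H-\lambda)\psi},\quad P(k):=(H(k)-V)\psi,\quad\varphi:=(\lambda-V)\psi .
\]
Since $V$ commutes with $E_k$, we have $\norm{P(k)}\le R$. Also $(H(k)-\lambda)\psi=P(k)-\varphi$.

We lift the ball of radius $R$ in $\cH$ to a hemisphere in $\cH\oplus\C$ by setting $u^\uparrow:=(u,\sqrt{R^2-\norm u^2})$. Let
\[
\xi:=\big(\varphi,\sqrt{R^2-\norm{P(0)}^2}\big).
\]
Then $\norm{P(0)^\uparrow-\xi}=s$, and so $\norm\xi\le R+s$. For $\norm u\le R$ define
\[
\Phi(u):=(R+\norm\xi)^2-\norm{u^\uparrow-\xi}^2=2R\norm\xi+2\re\langle\xi,u^\uparrow\rangle .
\]

We claim that every $Q$ as in Lemma~\ref{lemComplete} satisfies
\begin{equation}\label{eqStep}
\int\Phi(Q(t))\dd\mu(t)\ge p\,\Phi(Q(0)).
\end{equation}
Indeed, $h(t):=2R\norm\xi+2\re\langle\xi,\widetilde Q(t)\rangle$ has degree $b$, and it is nonnegative by the Cauchy--Schwarz inequality. We have $Q(t)^\uparrow=(Q(t),|g(t)|)$, and the last component of $\xi$ is nonnegative. Hence $\Phi(Q(t))\ge h(t)$, with equality at $t=0$ because $g(0)\ge0$. Now \eqref{eqAtom} gives \eqref{eqStep}.

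The function $\Phi$ does not depend on $Q$. We can therefore apply \eqref{eqStep} to $P$ in the variables $k_n,\dots,k_1$ in turn, with the other variables held fixed. This gives $\int\Phi(P(k))\dd\mu^n\ge p^n\Phi(P(0))$. By Lemma~\ref{lemAverage},
\begin{align*}
\varepsilon_{L,\lambda}^2&\le\int\norm{P(k)^\uparrow-\xi}^2\dd\mu^n
\le(1-p^n)(R+\norm\xi)^2+p^ns^2\\
&\le(1-p^n)(2R+s)^2+p^ns^2=s^2+4(1-p^n)R(R+s).
\end{align*}
It remains to take the infimum over $V$ and $\psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}

Take $a=N$, $b=1$ and $w(l)=\sqrt{2/(N+1)}\,\sin(l\theta)$ for $1\le l\le N$. For these $l$ we have $w(l-1)+w(l+1)=2\cos\theta\,w(l)$, and so
\[
\int e^{\pm it}\dd\mu=\sum_lw(l)w(l+1)=\cos\theta .
\]
Thus every scalar or vector-valued trigonometric polynomial $Q$ of degree $1$ satisfies
\begin{equation}\label{eqTwoPoint}
\int Q\dd\mu=p\,Q(0)+(1-p)\,Q(\pi),\qquad p:=\frac{1+\cos\theta}2=\cos^2\frac\theta2 .
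\end{equation}
This implies \eqref{eqAtom}, and Proposition~\ref{propKey} gives \eqref{eqA}.

For \eqref{eqB} we estimate mean and variance separately. Let $Q$ have degree $1$ with $\norm{Q(t)}\le R$. By \eqref{eqTwoPoint},
\begin{equation}\label{eqBias}
\Big\lVert\int Q\dd\mu-Q(0)\Big\rVert\le2(1-p)R=(1-\cos\theta)R .
\end{equation}
Applied to $\widetilde Q$, the same identity gives $\norm{\int\widetilde Q\dd\mu}\ge(2p-1)R=R\cos\theta\ge0$. The variance of $Q$ is at most that of $\widetilde Q$, so
\begin{equation}\label{eqVar}
\int\Big\lVert Q-\int Q\dd\mu\Big\rVert^2\dd\mu\le R^2-\Big\lVert\int\widetilde Q\dd\mu\Big\rVert^2\le R^2\sin^2\theta .
\end{equation}

Now let $\psi$ be a unit vector and $F(k):=(H(k)-\lambda)\psi$. Choose operators $V_j$ as in the definition of $J_j$, and put $R_j:=\norm{H-V_j}$. The operator $V_j(k)$ does not depend on $k_j$. As a function of $k_j$, therefore, $F$ is a constant plus the polynomial $(H-V_j)(k)\psi$, which has degree $1$ and norm at most $R_j$.

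Let $\mathbb E_j$ denote integration over $k_j$, and let $\mathbb E:=\mathbb E_1\cdots\mathbb E_n$. Applying \eqref{eqBias} in one variable after another gives
\[
\norm{\mathbb EF}\le\norm{F(0)}+(1-\cos\theta)\sum_jR_j .
\]
The $\mathbb E_j$ are commuting orthogonal projections on $L^2(\mu^n;\cH)$. Hence $1-\mathbb E\le\sum_j(1-\mathbb E_j)$, which is the Efron--Stein inequality \cite{ES}. With \eqref{eqVar} we obtain
\[
\mathbb E\norm F^2=\norm{\mathbb EF}^2+\mathbb E\norm{F-\mathbb EF}^2\le\norm{\mathbb EF}^2+\sin^2\theta\sum_jR_j^2 .
\]
Lemma~\ref{lemAverage} and the infimum over $\psi$ and the $V_j$ give \eqref{eqB}.\qed

\section{Optimality of the bound}\label{secSharp}

We describe translation-invariant operators on $(m/b)\Z^n$ by their Fourier symbols. A symbol of degree $b$ gives an operator of range $m$. If $2L=am/b$, then $B_L(x)$ contains at most $a$ lattice points along each axis, and exactly $a$ for suitable $x$. So $\varepsilon_{L,0}^2$ is the smallest eigenvalue of the compression of $H^*H$ to a cube of $a^n$ sites.

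We write $T_a(h)$ for the $a\times a$ Toeplitz matrix with symbol $h$. We also fix Hermitian matrices $\gamma_0,\dots,\gamma_{2n}$ that anticommute and square to $1$.

\subsection{Extremal operators}

\begin{lemma}\label{lemExtremal}
Let $2L/m=a/b$, and let $h$ be a trigonometric polynomial of degree $b$ with $0\le h\le1$ and $h(0)=1$. For every $J>0$ and $\nu\ge0$ there is a self-adjoint, translation-invariant operator $H$ of range $m$ on $(m/b)\Z^n$ with hopping norm at most $J$, with $\nu_H(0)=\nu$, and with
\[
\varepsilon_{L,0}^2=\nu^2+4\big(1-\norm{T_a(h)}^n\big)J(J+\nu).
\]
\end{lemma}

\begin{proof}
By the Fej\'er--Riesz theorem, $h=|u|^2$ and $1-h=|v|^2$, where $u$ and $v$ have frequencies in $\{0,\dots,b\}$. The functions
\[
\Pi(k):=\prod_{j=1}^nh(k_j),\qquad g_j(k):=2\,\overline{u(k_j)}\,v(k_j)\prod_{i<j}h(k_i)\prod_{i>j}u(k_i)
\]
have degree $b$. Since $|g_j|^2=4\Pi\,(1-h(k_j))\prod_{i<j}h(k_i)$, a telescoping sum gives $\sum_j|g_j|^2=4\Pi(1-\Pi)$. Therefore
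\[
U:=2\Pi-1+i\sum_{j=1}^n\big(\gamma_{2j-1}\re g_j+\gamma_{2j}\im g_j\big)
\]
is a unitary symbol of degree $b$, and $U+U^*=4\Pi-2$. Define
\[
H:=J\begin{pmatrix}0&U^*\\U&0\end{pmatrix}-(J+\nu)\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The first term has norm $J$ and the second is on-site. Moreover, $H^2$ has the scalar symbol
\[
J^2+(J+\nu)^2-J(J+\nu)(4\Pi-2)=\nu^2+4J(J+\nu)(1-\Pi).
\]
Its minimum is $\nu^2$, attained at $k=0$. The compression of $\Pi$ to a cube of $a^n$ sites is $T_a(h)^{\otimes n}$, whose largest eigenvalue is $\norm{T_a(h)}^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
For \eqref{eqA}, apply Lemma~\ref{lemExtremal} with $a=N$, $b=1$ and $h(t)=(1+\cos t)/2$. The eigenvalues of $T_N(\cos)$ are $\cos(l\theta)$ for $1\le l\le N$, so $\norm{T_N(h)}=\cos^2(\theta/2)$.

For \eqref{eqB}, take the Wilson--Dirac operator \cite{Wilson} with symbol
\[
H=\gamma_0\Big(\nu+\sum_jJ_j\tau_j\Big)+\sum_jJ_j\gamma_j\sin k_j,\qquad\tau_j:=1-\cos k_j .
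\]
The part that depends on $k_j$ is $J_j(\gamma_j\sin k_j-\gamma_0\cos k_j)$, which has norm $J_j$. Further,
\begin{align*}
H^2&=\Big(\nu+\sum_jJ_j\tau_j\Big)^2+\sum_jJ_j^2\sin^2k_j\\
&=\nu^2+2\sum_jJ_j(J_j+\nu)\tau_j+2\sum_{i<j}J_iJ_j\tau_i\tau_j .
\end{align*}
Thus $\nu_H(0)=\nu$. The last expression is affine in each $\tau_j$ and has nonnegative coefficients. Its compression to a cube is obtained by replacing $\tau_j$ with $T_N(1-\cos)$ in the $j$th tensor factor. Its smallest eigenvalue is therefore its value at $\tau_1=\dots=\tau_n=1-\cos\theta$, which is the right side of \eqref{eqB}.

In both cases the hopping norms are at most the prescribed values. They cannot be smaller, because the bounds of Theorem~\ref{thmMain} are strictly increasing in them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
We have $\kappa\le n\sin^2(\theta/2)\le n\theta^2/4$ and $\theta<\pi m/(2L)$. Since $\kappa\le\sqrt\kappa$, inequality \eqref{eqA} gives $\varepsilon_{L,\lambda}\le\nu+2J\sqrt\kappa\le\nu+C/L$. If $\nu>0$, dividing $\varepsilon_{L,\lambda}^2-\nu^2$ by $\varepsilon_{L,\lambda}+\nu\ge2\nu$ gives \eqref{eqQuad}.

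The extremal operator for \eqref{eqA} with $\nu=0$ does not depend on $N$. For it, $\varepsilon_{Nm/2,0}=2J\sqrt\kappa\sim\pi\sqrt n\,J/N$, so \eqref{eqC} is optimal.

To obtain a scalar example, choose an orthonormal basis of $X$ that diagonalizes the on-site term in Lemma~\ref{lemExtremal}. Place the basis vectors at distinct points within distance $\eta m$ of their lattice site, periodically, where $0<\eta<1/2$. The resulting scalar operator has range $(1+2\eta)m$ and hopping norm at most $J$. A cube $B_L(x)$ involves at most $2L/m+2$ of the original sites along each axis. Hence $\liminf_{L\to\infty}L\varepsilon_{L,0}\ge\frac\pi2\sqrt n\,mJ$ still holds, and $\eta$ is arbitrary.
\end{proof}

\subsection{Rational ratios}\label{secRational}

The hypotheses of Proposition~\ref{propKey} and Lemma~\ref{lemExtremal} are dual to each other. This determines the optimal bound for every rational ratio, and in particular for band operators on $\Z^n$ with any band width and any cubic window.

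\begin{theorem}\label{thmRational}
Let $2L/m=a/b$ with positive integers $a,b$. Put
\[
p:=\min\big\{\norm{T_a(h)}\ :\ h\ge0\text{ has degree }b,\ h(0)=1\big\}.
\]
Then \eqref{eqA} holds with $\kappa=1-p^n$. For every $J>0$ and $\nu\ge0$, equality is attained by a self-adjoint, translation-invariant operator.
\end{theorem}

\begin{proof}
For $h\ge0$, all Fourier coefficients are bounded by the mean of $h$, which is at most $\norm{T_a(h)}$. So the minimum exists, and $h=1$ shows that $p\le1$.

By the Fej\'er--Riesz theorem, the measures \eqref{eqMu} are exactly the probability measures whose density is a trigonometric polynomial of degree $a-1$. They form a compact convex set, on which $\max_\mu\int h\dd\mu=\norm{T_a(h)}$. For a continuous bilinear function on a product of two convex sets, one of them compact, infimum and supremum can be exchanged \cite{Sion}. Hence a single $\mu$ satisfies $\int h\dd\mu\ge p$ for all admissible $h$. This is \eqref{eqAtom}, so Proposition~\ref{propKey} gives the inequality.

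Conversely, let $h$ be a minimizer. Translating $h$ does not change $\norm{T_a(h)}$. If $h(t_0)>1$ for some $t_0$, then $h(\cdot+t_0)/h(t_0)$ would give a smaller value. Thus $h\le1$, and Lemma~\ref{lemExtremal} gives equality.
\end{proof}

\section{Computing the spectrum and pseudospectrum}\label{secCompute}

The closed $\epsilon$-pseudospectrum $\Spec_\epsilon(H)$ is the set where
\[
\rho_H(\lambda):=\norm{(H-\lambda)^{-1}}^{-1}=\min\{\nu_H(\lambda),\nu_{H^*}(\bar\lambda)\}
\]
is at most $\epsilon$. Here $\rho_H=0$ on the spectrum, so that $\Spec_0(H)=\Spec(H)$. As in \cite{CCL}, we use the sections of both $H$ and $H^*$, and put
\[
\hat\varepsilon_{L,\lambda}:=\min\{\varepsilon_{L,\lambda}(H),\ \varepsilon_{L,\bar\lambda}(H^*)\}.
\]
This number is determined by $\mathcal P_{L+m}(H)$. Under finite local complexity, it is the minimum of finitely many singular values.

\begin{corollary}\label{corEnclosure}
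In the setting of Theorem~\ref{thmMain}, for every $\epsilon\ge0$,
\[
\{\lambda:\hat\varepsilon_{L,\lambda}\le\epsilon\}\subset\Spec_\epsilon(H)\subset\{\lambda:\hat\varepsilon_{L,\lambda}^2\le\epsilon^2+4\kappa J(J+\epsilon)\}.
\]
If $H$ is normal, the compact set $\{\lambda:\varepsilon_{L,\lambda}\le2J\sqrt\kappa\}$ contains $\Spec(H)$ and has Hausdorff distance at most $2J\sqrt\kappa\le C/L$ from it.
\end{corollary}

\begin{proof}
The first inclusion follows from $\rho_H(\lambda)\le\hat\varepsilon_{L,\lambda}$. For the second, note that $H^*$ has the same range and hopping norm as $H$, and apply \eqref{eqA} to whichever of the two attains the minimum in $\rho_H(\lambda)$. For normal $H$, use \eqref{eqA} together with $\operatorname{dist}(\lambda,\Spec(H))=\nu_H(\lambda)\le\varepsilon_{L,\lambda}$ and the continuity of $\varepsilon_{L,\lambda}$ in $\lambda$.
\end{proof}

Applied at scale $L-m$, the last statement proves the upper bound in Theorem~\ref{thmAll}.

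At a fixed point outside the spectrum, \eqref{eqQuad} shows that $\rho_H(\lambda)$ is determined to accuracy $\tau$ by patches of scale $O(\tau^{-1/2})$. The estimate \eqref{eqHMT} requires scale of order $\tau^{-1}$.

Operators of infinite range can be handled by truncation, as in \cite{HMT}. Replacing $H$ by $G$ changes $\nu_H(\lambda)$ and $\rho_H(\lambda)$ by at most $\norm{H-G}$.

\section{A lower bound for arbitrary methods}\label{secAll}

After rescaling we may assume $m=J=1$. Put
\[
\sigma:=\sqrt{1-\cos^{2n}(\pi/K)},\qquad\delta:=c_n\sigma .
\]
The lower bound in Theorem~\ref{thmAll} is a consequence of the following proposition.

\begin{proposition}\label{propPair}
There are $H_0,H_1\in\Omega$ with $\mathcal P_L(H_0)=\mathcal P_L(H_1)$ such that $0\in\Spec(H_0)$ and $\Spec(H_1)\cap(-\delta,\delta)=\varnothing$.
\end{proposition}

Indeed, every enclosure method then has $0\in\mathcal E(H_0)=\mathcal E(H_1)$. Its error for $H_1$ is thus at least $\delta$.

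Our model is the Hodge--Dirac operator of a cube with relative boundary conditions. It has a large gap on forms of low degree and a kernel in top degree. We remove the kernel with a potential that vanishes in degree zero and changes slowly in size from one degree to the next.

\subsection{The operators}

Let $e_x^\pm$, $x\in\Z$, be the standard basis of $\ell^2(\Z;\C^2)$. Define $Se_x^\pm:=e_{x\pm1}^\pm$ and $Fe_x^\pm:=e_x^\mp$, so that $FSF=S^*$. Given a set $Z\subset\Z$ of \emph{walls}, let $\Sigma$ act as $F$ at the sites in $Z$ and as the identity elsewhere. Put
\[
W:=\Sigma S,\qquad P:=\Sigma F,\qquad\mathsf c:=\frac{W+W^*}2,\qquad\mathsf s:=\frac{W-W^*}{2i}.
\]
Then $W$ is unitary, $P$ is a self-adjoint on-site involution, and $PWP=S^*\Sigma=W^*$. Consequently $\mathsf c$ commutes with $\mathsf s$ and $P$, the operator $\mathsf s$ anticommutes with $P$, and $\mathsf c^2+\mathsf s^2=1$. We call a vector \emph{even} or \emph{odd} if it is an eigenvector of $P$ with eigenvalue $1$ or $-1$, respectively.

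On $\ell^2(\Z;\C^2)^{\otimes n}=\ell^2(\Z^n;\C^{2^n})$, with subscripts indicating the tensor factor, define
\[
D:=\sum_{j=1}^n\Big(\prod_{i<j}P_i\mathsf c_i\Big)\mathsf s_j,\qquad\mathcal N:=\sum_{j=1}^n\frac{1+P_j}2 .
\]
The summands of $D$ are self-adjoint and anticommute with each other, so
\begin{equation}\label{eqD2}
D^2=\sum_j\Big(\prod_{i<j}\mathsf c_i^2\Big)(1-\mathsf c_j^2)=1-\prod_j\mathsf c_j^2 .
\end{equation}
In particular $\norm D\le1$. The on-site operator $\mathcal N$ counts the even factors, and we call its eigenvalue the \emph{level}. Set
\[
H_Z:=D+(-1)^{\mathcal N}v(\mathcal N),\qquad v(j):=\delta\min\{j/r,1\}.
\]
This operator is self-adjoint, has range $1$, and has hopping norm at most $1$. We take $H_0:=H_{\{0\}}$ and $H_1:=H_{K\Z}$.

\subsection{Proof of Proposition~\ref{propPair}}

\emph{The patches agree.} The matrix element $(H_Z)_{xy}$ depends only on $x-y$ and on which coordinates of $x$ and $y$ belong to $Z$. Hence both operators have finite local complexity. Moreover, a patch is determined by the lattice points and the walls in the $n$ edges of its cube.

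An open interval of length $2L$ contains at most $K-1$ integers. For either choice of $Z$, it thus contains no wall or a single wall. The wall-free case and every position of the single wall occur, after an integer translation, for both choices. The $n$ coordinates can be translated independently, so $\mathcal P_L(H_0)=\mathcal P_L(H_1)$.

\emph{Zero is in the spectrum of $H_0$.} For $Z=\{0\}$, the unit vector
\[
\phi_l:=(2l)^{-1/2}\sum_{x=1}^l(e_x^+-e_x^-)
\]
is odd, and $\norm{\mathsf s\phi_l}\le\norm{(W-1)\phi_l}=\sqrt{2/l}$. Thus $\phi_l^{\otimes n}$ has level $0$, where the potential vanishes. It follows that $\norm{H_0\phi_l^{\otimes n}}\le n\sqrt{2/l}$, which tends to $0$ as $l\to\infty$.

\emph{The gap of $H_1$.} For $Z=K\Z$, the operator $W$ permutes the basis in cycles of length $2K$. These are the translates by $K\Z$ of
\[
e_0^+,\ e_1^+,\ \dots,\ e_{K-1}^+,\ e_K^-,\ e_{K-1}^-,\ \dots,\ e_1^- .
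\]
If we label a cycle by $t\in\Z/2K\Z$, then $W$ acts as $t\mapsto t+1$ and $P$ as $t\mapsto-t$. The eigenvectors of $W$ with eigenvalues $\pm1$ are even. Therefore $\mathsf c^2\le\cos^2(\pi/K)$ on odd vectors. By \eqref{eqD2} and the concavity of $t\mapsto1-\cos^{2t}(\pi/K)$,
\begin{equation}\label{eqLevel}
D^2\ge1-\cos^{2(n-j)}(\pi/K)\ge\Big(1-\frac jn\Big)\sigma^2\qquad\text{on level }j .
\end{equation}

The operator $H_1$ is the direct sum of its restrictions to the tensor products of cycles, so we may work in one such finite-dimensional space. Each summand of $D$ changes the parity of exactly one factor. Hence $D=\partial+\partial^*$, where $\partial$ raises the level by one. By \eqref{eqD2}, $D^2$ preserves the level, and so $\partial^2=0$.

Take a singular value decomposition of $\partial$ on each level. Since the ranges of $\partial$ and $\partial^*$ are orthogonal, this splits the space orthogonally into $\ker D$ and a family of planes. Each plane is spanned by unit vectors $u$ and $u'$ of levels $j$ and $j+1$, with $Du=su'$ and $Du'=su$ for some $s>0$. By \eqref{eqLevel}, $s^2\ge(1-j/n)\sigma^2$.

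Again by \eqref{eqLevel}, $\ker D$ lies in level $n$. Since $r\le n$, the operator $H_1$ acts there as $\pm\delta$.

On a plane, $H_1$ is unitarily equivalent, up to an overall sign, to
\[
\begin{pmatrix}v(j)&s\\s&-v(j+1)\end{pmatrix}.
\]
The smaller of the moduli of its two eigenvalues is
\[
\sqrt{s^2+\tfrac14\big(v(j)+v(j+1)\big)^2}-\tfrac12\big(v(j+1)-v(j)\big).
\]
This is at least $\delta$ if and only if
\[
s^2\ge\big(\delta-v(j)\big)\big(\delta+v(j+1)\big).
\]
For $j\ge r$ the right side vanishes. For $j<r$ it equals
\[
\delta^2\,\frac{(r-j)(r+j+1)}{r^2}=\sigma^2\Big(1-\frac{j(j+1)}{r(r+1)}\Big)\le\sigma^2\Big(1-\frac jn\Big)\le s^2,
\]
where we used $j(j+1)\ge2j$ and $r(r+1)\le2n$. Thus $H_1$ has no spectrum in $(-\delta,\delta)$. This proves the proposition and completes the proof of Theorem~\ref{thmAll}.\qed

\appendix
\section{Comparison with the earlier statement}\label{appHMT}

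Theorem~1.1 of \cite{HMT}, in the version cited, needs two adjustments. Neither affects the rate $1/L$.

First, it is stated for $\rho_H$, while the argument given there concerns $\nu_H$. The two functions agree for normal operators but not in general. For the unilateral shift, $\rho_H(0)=0$ and $\varepsilon_{L,0}=1$ for all $L$. This is why the adjoint enters in Section~\ref{secCompute}.

Second, the exponent $n/2$ in the constant is too small. On $\Gamma=\Z$, let $H_{xy}=1$ if $\lfloor x/l\rfloor=\lfloor y/l\rfloor+1$, and $H_{xy}=0$ otherwise. Then $M=q=1$ and $m=2l-1$. The operator $H$ is $l$ times the tensor product of the bilateral shift and a rank-one orthogonal projection on $\C^l$. So it is normal, and $l\in\Spec(H)$. An interval of length $2L$ meets at most $a=\lfloor2L/l\rfloor+2$ blocks, whence
\[
\varepsilon_{L,l}\ge l\min\Big\{1,\ 2\sin\frac\pi{2a+2}\Big\},\qquad\liminf_{L\to\infty}L\varepsilon_{L,l}\ge\frac{\pi l^2}2 .
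\]
For $l\ge120$ this exceeds $mM(36m/q)^{1/2}=6(2l-1)^{3/2}$.

Each point of $\Gamma$ has at most $(2m/q+1)^n$ points of $\Gamma$ within distance $m$. The Schur test therefore gives $J\le M(2m/q+1)^n$. By Corollary~\ref{corC}, a valid constant in the parameters of \cite{HMT} is $\frac\pi2\sqrt n\,mM(2m/q+1)^n$.

\end{document}
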